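\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\D}{\operatorname{diam}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the diameter estimate for random planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapuy, Fusy, Gim\'enez and Noy proved that a random labelled connected planar graph with $n$ vertices has diameter in $(n^{1/4-\e},n^{1/4+\e})$ with probability at least $1-\exp(-n^{c\e})$, and that the same holds when the edge density is prescribed. We give a short proof of both statements. It rests on one inequality for labelled trees, one lemma on recursive decompositions, and a double counting argument for faces. It also locates the diameter within polylogarithmic factors of $n^{1/4}$.
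\end{abstract}

\maketitle

\section{Introduction}

Distances in a large random planar map are of order $n^{1/4}$. This was established for quadrangulations by Chassaing and Schaeffer~\cite{CS}, and the rescaled space converges to the Brownian sphere by the theorems of Le Gall~\cite{LG} and Miermont~\cite{Mi}. Convergence has since been extended to several constrained families, among them cubic planar graphs~\cite{AFL,St24} and non-separable maps~\cite{St26}. For general planar graphs, taken without an embedding, the exponent $1/4$ was obtained by Chapuy, Fusy, Gim\'enez and Noy~\cite{CFGN}. As far as we know, theirs has remained the only proof, and our purpose is to give a simpler one.

As in~\cite{CFGN}, a property depending on $n$ and on $\e>0$ is said to hold \emph{a.a.s.\ with exponential rate} if, for some $c>0$ and all small $\e$, it fails with probability at most $\exp(-n^{c\e})$ once $n\geq n_0(\e)$. The two main theorems of~\cite{CFGN} are the following.

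\begin{theorem}\label{theo:main}
Let $G_n$ be uniform among the connected planar graphs on $\{1,\dots,n\}$. Then $n^{1/4-\e}<\D(G_n)<n^{1/4+\e}$ a.a.s.\ with exponential rate.
\end{theorem}

\begin{theorem}\label{theo:main2}
Fix $\mu\in(1,3)$, and let $G_n$ be uniform among the connected planar graphs on $\{1,\dots,n\}$ with $\lfloor\mu n\rfloor$ edges. Then $n^{1/4-\e}<\D(G_n)<n^{1/4+\e}$ a.a.s.\ with exponential rate.
\end{theorem}

We prove a more precise statement, which gives both on taking $\lambda=n^{\e/5}$.

\begin{theorem}\label{theo:quant}
In either model there are constants $A,c>0$ such that, for $n$ large and every $\lambda\geq A\log n$,
$$
P\big(\lambda^{-2}n^{1/4}\leq \D(G_n)\leq 3\lambda^4n^{1/4}\big)\geq 1-e^{-c\lambda}.
$$
\end{theorem}

The proof in~\cite{CFGN} carries a diameter estimate through six families: quadrangulations, maps, 2-connected maps, 3-connected maps, 2-connected graphs and connected graphs. It needs height estimates for random trees~\cite{FGOR}, local limit theorems for core sizes~\cite{BFSS} and for 2-connected graphs~\cite{BGW}, bounds on face degrees in three families of maps, and uniformity in a vertex weight. We use none of these, and we do not reprove the estimates for the intermediate families. Besides the classical decompositions and Whitney's theorem, we quote only the Cori--Vauquelin--Schaeffer bijection and the enumeration of planar graphs by Gim\'enez and Noy~\cite{GN}. Both are also used in~\cite{CFGN}.

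Here is an outline. We bound total weights of exceptional families, and condition on the size only in the last lines of the paper. A 3-connected map $K$ is measured by the diameter of its quadrangulation $Q(K)$, not by its own. This has two advantages. First, $Q(K)$ sits isometrically in the quadrangulation of any map with core $K$, so its distances can be read directly on a labelled tree. Its diameter is not too large because large labels are rare, and not too small because no label is repeated too often. One inequality gives both facts (Lemma~\ref{lem:profile}), and the pieces attached to the core never have to be examined. Second, a step across a face of a 3-connected component is short in a random planar graph, because a large face would offer too many ways of adding a vertex (Lemma~\ref{lem:faces}). It remains to see that the decomposition of the graph is shallow and contains a large 3-connected component. This comes from applying Lemma~\ref{lem:trees} twice.

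Several ingredients have earlier sources. The passage through vertex-weighted 3-connected maps, the use of bicoloured trees, and the ideas behind parts (i) and (iii) of Lemma~\ref{lem:trees} are from~\cite{CFGN}. Lemma~\ref{lem:trees} is also a generating function form of the subcritical branching viewpoint of Addario-Berry~\cite{AB} and Stufler~\cite{St23}. The recursion for labelled trees was studied by Bouttier, Di Francesco and Guitter~\cite{BDG}, and Bousquet-M\'elou~\cite{BM} counted these trees exactly by the number of occurrences of a label. We replace exact solutions by a supersolution, which accommodates the two vertex weights. Metric comparisons between a quadrangulation and its cores appear in work of Addario-Berry and Wen~\cite{ABW}. The logarithmic bound on faces is due to McDiarmid and Reed~\cite{MR}, and Lemma~\ref{lem:faces} is a double counting in their manner.

\section{Preliminaries}

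We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of a graph or map. The weight of a family is the sum of the weights of its members. Inequalities between vectors are coordinatewise. The letter $c$ stands for positive constants that may change from line to line. These constants, and those implied by $O(\cdot)$ and $\Theta(\cdot)$, never depend on $n$, $m$ or $\lambda$.

\subsection{Recursive decompositions and exponentially small tails}

Consider weighted classes $\mathcal U_i$, labelled or not, defined recursively in the following way. An object of $\mathcal U_i$ is a \emph{node} of type $i$, carrying some atoms and some slots, together with an object of a prescribed class in each slot. Every object thus unfolds into a finite rooted tree of nodes. Its \emph{size} is its number of atoms, and its \emph{height} is the largest number of nodes on a path from the root. The \emph{degree} of a node is its number of atoms plus its number of slots. With $z$ marking atoms, the generating functions satisfy
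\begin{equation}\label{eq:system}
\vU(z)=\Phi(z,\vU(z)),
\end{equation}
where $\Phi_i$ is the series of nodes of type $i$. It has nonnegative coefficients, and the degree of a node is the total degree of its monomial.

The objects of height at most $h$ are counted by the $h$th iterate of $\Phi(z,\cdot)$ started at $0$. Hence, for $z>0$ and $\vp\geq0$,
\begin{equation}\label{eq:super}
\Phi(z,\vp)\leq \vp\quad\Longrightarrow\quad \vU(z)\leq\vp .
\end{equation}
This also holds when there are infinitely many classes.

\begin{lemma}\label{lem:trees}
Suppose that \eqref{eq:system} has finitely many classes, and that $r>0$ satisfies $0<U_i'(r)<\infty$ for all $i$. Evaluate weights at $z=r$. Then, with constants depending only on the system and on $r$:
\begin{enumerate}
\item[(i)] the objects of height greater than $h$ have weight $O(e^{-ch})$;
\item[(ii)] if a family of nodes has series $\Psi$, the objects containing one of these nodes have weight $O(\Psi(r,\vU(r)))$;
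\item[(iii)] for $k\geq1$, the objects of size at least $s$ in which all degrees are at most $k$ have weight $O(e^{-cs/k})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\vU=\vU(r)$. Let $J$ be the Jacobian matrix of $\Phi(r,\cdot)$ at $\vU$, and let $\vb=\partial_z\Phi(r,\vU)$. Marking an atom gives
$$
\vU'(r)=\vb+J\,\vU'(r)=\sum_{h\geq0}J^h\vb ,
$$
where $h$ is the number of ancestors of the node carrying the atom. Since $\vU'(r)$ is positive and finite, $J$ and $\vb$ are finite, and $J^h\vU'(r)=\sum_{i\geq h}J^i\vb\to0$. Thus $J^h\to0$, and the convergence is then exponentially fast.

Regard $\Psi$ as a vector indexed by the types. The objects with a marked node of the given family that has $h$ ancestors have weight $J^h\Psi(r,\vU)$. Taking $\Psi=\Phi$ gives (i), and summing over $h$ gives (ii).

For (iii), put $\vq=\sum_{h\geq0}J^h(\vb+\one)$, so that $\vb+J\vq=\vq-\one$. Let $\Phi^{[k]}$ consist of the terms of $\Phi$ of total degree at most $k$. Moving from $(r,\vU)$ to $(r+t,\vU+t\vq)$ multiplies each coordinate by at most $1+At$, for a constant $A$. It therefore multiplies each partial derivative of $\Phi^{[k]}$ by at most $e^{Akt}$. By the mean value theorem,
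$$
\Phi^{[k]}(r+t,\vU+t\vq)\leq \vU+t\,e^{Akt}(\vq-\one)\leq\vU+t\vq
$$
for $t=c_0/k$, where $c_0>0$ is a small enough constant. By~\eqref{eq:super}, the objects with all degrees at most $k$ have weight $O(1)$ at $z=r+t$. Those of size at least $s$ therefore have weight $O((1+t/r)^{-s})$ at $z=r$.
\end{proof}

\subsection{Maps}

A \emph{map} is a connected multigraph embedded in the oriented sphere, up to deformation. It is \emph{rooted} if an oriented edge is distinguished. The map with no edge also counts as rooted. Throughout, 3-connected maps and graphs are simple and have at least four vertices. We set
$$
T(x,u)=\sum_K x^{v(K)-2}u^{e(K)-1},
$$
the sum being over rooted 3-connected maps.

\subsubsection{Quadrangulations and labelled trees}

The \emph{quadrangulation} $Q(M)$ of a map $M$ with at least one edge has the vertices of $M$ as black vertices, one white vertex in each face of $M$, and one edge for each corner of $M$. It has $e(M)+2$ vertices, and each of its faces contains one edge of $M$. Its root edge is the one in the corner to the left of the root of $M$, at the root vertex. The two ends of an edge of $M$ lie on a common face, so when $v(M)\geq2$ we have
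\begin{equation}\label{eq:QM}
\D(Q(M))\leq 2\D(M)+2\leq 4\D(M).
\end{equation}

A \emph{labelled tree} is a rooted plane tree with integer labels on its vertices, such that adjacent labels differ by at most $1$.

\begin{theorem}[Cori and Vauquelin~\cite{CV}, Schaeffer~\cite{Sch}; see also \cite{CMS}]\label{theo:CVS}
Pairs $(M,v_0)$, where $M$ is a rooted map with at least one edge and $v_0$ is a vertex of $Q(M)$, are in bijection with labelled trees $\tau$ with at least one edge and root label $0$ or $1$. The vertices of $\tau$ are those of $Q(M)$ other than $v_0$, and the root of $\tau$ is the end of the root edge of $Q(M)$ farther from $v_0$. Black vertices have even labels and white vertices have odd labels. Up to a common shift, the labels are the distances to $v_0$ in $Q(M)$.
\end{theorem}

In the usual statement the root label is $0$, and the tree comes with a sign that records the colour of its root. We have added $1$ to all labels when that colour is white. Note that if $v_0$ is the root vertex of $M$, then $\tau$ has root label $1$ and the labels are exactly the distances to $v_0$.

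\subsubsection{The 3-connected core of a map}

We recall Tutte's decompositions~\cite{Tu}. A rooted map with at least one edge is obtained from a non-separable map by inserting a rooted map in each corner. The non-separable map is a loop, a single edge, or the root edge together with a \emph{plane network} joining its ends. A plane network is a single edge, a series composition, a parallel composition, or arises from a unique rooted 3-connected map $K$ by deleting the root edge and replacing every other edge by a plane network. When the network next to the root edge is of the last kind, we call $K$ the \emph{core} of the map.

Fix $x>0$. Give a rooted map $M$ the weight $x^{v(M)-1}z^{e(M)}$, and let $R(z)$ be the resulting series. An edge together with the maps inserted in two corners is counted by $E=zR^2$. Let $W(z)$ count plane networks with weight $E(z)$ per edge and $x$ per vertex other than the two ends. The decompositions read
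\begin{equation}\label{eq:maps}
R=1+E\,(1+x+xW),\qquad W=E+\frac{xW^2}{1+xW}+\frac{W^2}{1+W}+T(x,W).
\end{equation}
The two fractions count series and parallel networks. They solve $S=xW(W-S)$ and $P=W(W-P)$. In particular, the maps with a given core $K$ have total weight
\begin{equation}\label{eq:core}
x^{v(K)-1}E(z)\,W(z)^{e(K)-1}.
\end{equation}

\begin{lemma}\label{lem:isom}
If $M$ has core $K$, then $Q(K)$ is an isometric subgraph of $Q(M)$.
\end{lemma}

\begin{proof}
Draw $Q(K)$, and draw the networks and inserted maps that make up $M$ inside its faces. The white vertices of $Q(K)$ lie in distinct faces of $M$, since $M$ contains a subdivision of $K$. The edges of $Q(K)$ end in distinct corners of $M$. So the drawing of $Q(K)$ extends to a drawing of $Q(M)$.

Take a path in $Q(M)$ between two vertices of $Q(K)$, and cut it at every vertex of $Q(K)$. Each piece joins two vertices on a common face of $Q(K)$, and this face is a 4-cycle, so their distance in $Q(K)$ is at most $2$. If the piece is a single edge, its ends have different colours and are adjacent on the 4-cycle. Hence each piece can be replaced by a path in $Q(K)$ that is no longer.
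\end{proof}

\subsection{Planar graphs}

Graphs are simple and labelled. Let $c_{n,m}$ be the number of connected planar graphs with $n$ vertices and $m$ edges. The following is proved in~\cite{GN}: see Theorem~1 there for $y=1$, and Theorem~3 and its proof for general $y$ and for the second assertion.

\begin{theorem}[Gim\'enez and Noy]\label{theo:GN}
For every $y>0$ there is $\rho=\rho(y)>0$ such that
$$
\sum_m c_{n,m}\,y^m\rho^n/n!=\Theta(n^{-7/2}).
$$
For every $\mu\in(1,3)$ there is $y>0$ for which the term $m=\lfloor\mu n\rfloor$ of this sum is $\Theta(n^{-4})$.
\end{theorem}

\subsubsection{Decomposing a connected graph into blocks}

A \emph{block} is a 2-connected planar graph or a single edge. Let $C(z)$ and $B(z)$ be the exponential generating functions of connected planar graphs and of blocks, with $z$ marking vertices and weight $y$ per edge. The series $U=zC'(z)$ of vertex-pointed connected graphs satisfies (see~\cite{GN})
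\begin{equation}\label{eq:blocks}
U=ze^{V},\qquad V=B'(U).
\end{equation}
This is a system of the form~\eqref{eq:system}, and its tree is the usual tree of vertices and blocks. A \emph{vertex node} has one atom, and one slot for each block below it. A \emph{block node} has one slot for each vertex of the block other than the top one.

\subsubsection{Decomposing a block into networks}

A \emph{network} is a connected graph with two ordered unlabelled \emph{poles}, which is a block once the poles are made adjacent. A network is a single edge, a \emph{series} composition, a \emph{parallel} composition, or a \emph{polyhedral} network. The last kind arises from a 3-connected planar graph with an oriented root edge, by deleting that edge and replacing the others by networks. Now let $z$ mark edges, and count non-pole vertices exponentially, with weight $x$. The series $S,P,H$ of the three compound kinds satisfy (see~\cite{Wa,BGW})
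\begin{equation}\label{eq:networks}
\left\{
\begin{aligned}
S&=\sum\nolimits_{j\geq2}x^{j-1}(z+P+H)^j,\\
P&=(1+z)e^{S+H}-1-z-S-H,\\
H&=\tfrac12\,T(x,z+S+P+H).
\end{aligned}
\right.
\end{equation}
The factor $\frac12$ comes from Whitney's theorem: a 3-connected planar graph $K$ has exactly two embeddings, which are mirror images. For the same reason $\D(Q(K))$ depends only on the graph $K$.

This is again a system of the form~\eqref{eq:system}. The degree of a node is the number of networks it composes, single edges included. The \emph{skeleton} of a series or polyhedral node is the cycle or 3-connected graph whose edges are being replaced, together with the edge joining its poles.

Choosing an oriented edge of a block, and keeping this edge, turns the block into a network with adjacent poles. Such networks are counted by $ze^{S+H}$, so
\begin{equation}\label{eq:rooting}
x^2\,ze^{S+H}=\sum_{\Gamma\text{ block}}2e(\Gamma)\,z^{e(\Gamma)}\frac{x^{v(\Gamma)}}{v(\Gamma)!}.
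\end{equation}

\begin{lemma}\label{lem:skeleton}
Let $\Gamma$ be a block of a connected planar graph $G$, turned into a network in this way, and let $K$ be the skeleton of one of its series or polyhedral nodes.
\begin{enumerate}
\item[(i)] We have $\D(K)\leq\D(G)$.
\item[(ii)] Suppose that no embedding of $G$ has a face incident with more than $\lambda$ vertices. Then two vertices on a common face of $K$ are at distance at most $\lambda$ in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The block $\Gamma$ is obtained from $K$ by replacing every edge by a network. Indeed, the edge joining the poles is replaced by the rest of $\Gamma$, which contains the chosen edge and is a network, by induction down the tree. Then $G$ is obtained from $\Gamma$ by attaching connected graphs at vertices. A path in $G$ between vertices of $K$ crosses networks from pole to pole, so it projects to a path in $K$ that is no longer. This gives (i).

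For (ii), embed $K$, draw each network in a thin neighbourhood of the edge it replaces, and draw each attached graph close to its vertex. In this embedding of $G$, vertices on a common face of $K$ are still on a common face. The boundary of that face is connected and has at most $\lambda$ vertices.
\end{proof}

\section{Diameter estimates for maps}\label{sec:maps}

The weight $x>0$ is fixed throughout this section, and constants may depend on it.

\subsection{Labelled trees}

Give a vertex with label $i$ the weight $s_i$, equal to $xz$ for even $i$ and to $z$ for odd $i$. The weight $w(\tau)$ of a labelled tree is the product of the weights of its vertices. Let $u_i$ be the weight of the trees with root label $i$. Detaching the first subtree of the root gives
\begin{equation}\label{eq:ui}
u_i=s_i+u_i\,(u_{i-1}+u_i+u_{i+1}).
\end{equation}
The series $u_i$ depends only on the parity of $i$. Writing $f=u_0$ and $g=u_1$, we have
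\begin{equation}\label{eq:fg}
f=xz+f^2+2fg,\qquad g=z+g^2+2fg.
\end{equation}
Since $f$ dominates $2xzg$ and $g$ dominates $2zf$ coefficientwise, the two series have the same radius of convergence $\sigma$. It is positive and finite, because there are $3^k\frac1{k+1}\binom{2k}{k}$ trees with $k$ edges and given root label. From $f\geq f^2$ and $g\geq g^2$ we get $f,g\leq1$ on $[0,\sigma)$, and hence at $\sigma$.

Let $N_j(\tau)$ be the number of vertices of $\tau$ with label $j$.

\begin{lemma}\label{lem:profile}
Let $0<z<\sigma$. Define $\kappa>0$ by $4\kappa^4=\min(x,1)(\sigma-z)$, and put $\theta=\kappa^3\sqrt{f(z)g(z)}$. Then for all integers $i$ and $j$,
$$
\sum_{\tau\text{ with root label }i}w(\tau)\Big((1+\theta)^{N_j(\tau)}-1\Big)\leq\kappa^2(1+\kappa)^{-|i-j|}.
$$
\end{lemma}

\begin{proof}
Write $f=f(z)$, $g=g(z)$ and $a=\sqrt{fg}\leq1$. We first show that
\begin{equation}\label{eq:gap}
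1-2f-2g\geq 2a+4\kappa^2 .
\end{equation}
Put $\alpha=f(\sigma)-f>0$ and $\beta=g(\sigma)-g>0$. Subtracting~\eqref{eq:fg} at $z$ from~\eqref{eq:fg} at $\sigma$, and dropping the terms $2\alpha\beta$, we find
\begin{align*}
(1-2f-2g)\alpha-2f\beta&\geq x(\sigma-z)+\alpha^2\geq4\kappa^4+\alpha^2\geq4\kappa^2\alpha,\\
(1-2f-2g)\beta-2g\alpha&\geq (\sigma-z)+\beta^2\geq4\kappa^4+\beta^2\geq4\kappa^2\beta.
\end{align*}
Divide these by $\sqrt f$ and $\sqrt g$ respectively and add them. The result is~\eqref{eq:gap} multiplied by $\alpha/\sqrt f+\beta/\sqrt g$. In particular $\kappa\leq1/2$.

Now fix $j$, and put $\phi_i=\kappa^2(1+\kappa)^{-|i-j|}$ and $\delta_i=\sqrt{u_i}\,\phi_i\leq\phi_i$. The sums $\sum_\tau w(\tau)(1+\theta)^{N_j(\tau)}$ are given by the system~\eqref{eq:ui} with $s_j$ replaced by $(1+\theta)s_j$. By~\eqref{eq:super}, it is enough to show that $\vp=(u_i+\delta_i)_i$ satisfies $\Phi(z,\vp)\leq\vp$ for this modified system. After subtracting~\eqref{eq:ui} and dividing by $\sqrt{u_i}$, the required inequality is
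$$
(1-2f-2g)\phi_i\geq \frac{\theta s_j}{\sqrt{u_j}}\,1_{i=j}+a(\phi_{i-1}+\phi_{i+1})+\phi_i(\delta_{i-1}+\delta_i+\delta_{i+1}).
$$
We have $s_j\leq u_j\leq\sqrt{u_j}$, and the last term is at most $3\kappa^2\phi_i$. In view of~\eqref{eq:gap}, it remains to check that
$$
(2a+\kappa^2)\phi_i\geq\theta\,1_{i=j}+a(\phi_{i-1}+\phi_{i+1}).
$$
For $i\neq j$ this holds because $\phi_{i-1}+\phi_{i+1}=\big(2+\frac{\kappa^2}{1+\kappa}\big)\phi_i$. For $i=j$ it holds because $\theta=a\kappa\phi_j$ and $\phi_{j-1}+\phi_{j+1}=\frac{2}{1+\kappa}\phi_j\leq(2-\kappa)\phi_j$.
\end{proof}

\subsection{3-connected maps}

The next lemma says that maps reach every edge weight for which the series of 3-connected maps converges.

\begin{lemma}\label{lem:critical}
We have $W'(\sigma)<\infty$. If $Y>0$ and $T(x,Y)<\infty$, then $Y\leq W(\sigma)$.
\end{lemma}

\begin{proof}
In Theorem~\ref{theo:CVS}, a rooted map $M$ gives $e(M)+2$ trees, each of weight $z$ or $xz$ times that of $M$. Hence $[z^{k+1}](f+g)=\Theta(k\,[z^k]R)$. So $R$ has radius of convergence $\sigma$, and $R'(\sigma)<\infty$. The first equation of~\eqref{eq:maps} then gives $W'(\sigma)<\infty$.

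Suppose that $Y>u_*:=W(\sigma)$. Then $T(x,\cdot)$ is analytic at $u_*$. The equations~\eqref{eq:maps} express successively $E$, $R$ and $z=E/R^2$ as functions of $W$ that are analytic at $u_*$. Write the last one as $z=\psi(W)$. Then $\psi'(u_*)W'(\sigma)=1$, so $\psi$ has an analytic local inverse. Therefore $W$ and $R$ extend analytically to a neighbourhood of $\sigma$, which contradicts Pringsheim's theorem.
\end{proof}

Call a 3-connected map or planar graph $K$ with $m$ edges \emph{$\lambda$-typical} if
$$
\lambda^{-1}m^{1/4}\leq\D(Q(K))\leq\lambda m^{1/4}.
$$

\begin{proposition}\label{prop:3c}
Assume $T(x,Y)<\infty$. For $m\geq6$ and $\lambda\geq1$, the rooted 3-connected maps with $m$ edges that are not $\lambda$-typical contribute $O(m^{1/4}e^{-c\lambda})$ to $T(x,Y)$.
\end{proposition}

\begin{proof}
Take $z=\sigma(1-1/m)$. Since $z\sqrt x\leq\sqrt{fg}\leq1$, the parameters of Lemma~\ref{lem:profile} satisfy $\kappa=\Theta(m^{-1/4})$ and $\theta=\Theta(m^{-3/4})$. By Lemma~\ref{lem:critical}, $Y\leq W(\sigma)\leq W(z)(1+O(1/m))$, so $Y^{m-1}=O(W(z)^{m-1})$. By~\eqref{eq:core}, it is then enough to bound the weight, at $z$, of the rooted maps $M$ whose core $K$ has $m$ edges and is not $\lambda$-typical.

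Apply Theorem~\ref{theo:CVS} to such a map, with $v_0$ its root vertex. This is an injection, and the tree $\tau$ has root label $1$ and weight $z$ times that of $M$. By Lemma~\ref{lem:isom}, the $m+1$ vertices of $Q(K)$ other than $v_0$ are vertices of $\tau$, labelled by their distances to $v_0$ in $Q(K)$. These distances fill an interval $\{1,\dots,d\}$, and $d\leq\D(Q(K))\leq2d$.

If $\D(Q(K))>\lambda m^{1/4}$, then $N_j(\tau)\geq1$ for $j=\lceil\lambda m^{1/4}/2\rceil$. By Lemma~\ref{lem:profile}, such trees have weight at most
$$
\theta^{-1}\kappa^2(1+\kappa)^{1-j}=O(m^{1/4}e^{-c\lambda}).
$$
If $\D(Q(K))<m^{1/4}/\lambda$, then by the pigeonhole principle $N_j(\tau)\geq\lambda m^{3/4}$ for some $j\geq1$. By the same lemma, such trees have weight at most
$$
\sum_{j\geq1}\frac{\kappa^2(1+\kappa)^{1-j}}{(1+\theta)^{\lambda m^{3/4}}-1}=O(e^{-c\lambda}).
$$
This covers both cases.
\end{proof}

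\section{Diameter estimates for graphs}

Fix $y>0$ and $\rho=\rho(y)$, and give a connected planar graph $G$ the weight $y^{e(G)}\rho^{v(G)}/v(G)!$. Theorem~\ref{theo:GN} shows that $C''(\rho)<\infty$. Let $n$ and $\lambda$ satisfy
$$
16\leq\lambda\leq n^{1/4},
$$
and call a family \emph{negligible} if its weight is $O(n^2e^{-c\lambda})$.

\subsection{Faces}

\begin{lemma}\label{lem:faces}
The connected planar graphs with $n$ vertices that have an embedding with a face incident with more than $\lambda$ vertices form a negligible family.
\end{lemma}

\begin{proof}
For each such graph $G$ choose one such face. Put a new vertex $n+1$ in it, and join it to any nonempty set of vertices of the face. The resulting graphs are connected and planar, and their total weight is at least $\rho\,((1+y)^\lambda-1)/(n+1)$ times that of $G$. Each of them determines $G$, by deletion of $n+1$. So the family has weight at most
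$$
\frac{(n+1)\,C(\rho)}{\rho\,((1+y)^\lambda-1)},
$$
which is $O(ne^{-c\lambda})$.
\end{proof}

\subsection{Planar networks}

Since $C''(\rho)<\infty$, the series $U=zC'(z)$ and $V=\log(U/z)$ have finite derivatives at $\rho$. Thus Lemma~\ref{lem:trees} applies to~\eqref{eq:blocks} with $r=\rho$. From now on we take
$$
x=U(\rho).
$$
The relation $V'=B''(U)U'$ shows that $B''(x)<\infty$. As $e(\Gamma)\leq3v(\Gamma)$ for every block, the right-hand side of~\eqref{eq:rooting} has a finite derivative at $z=y$. Hence so do $S$ and $H$, and then $P$. Thus Lemma~\ref{lem:trees} also applies to~\eqref{eq:networks} with $r=y$, and we weight networks accordingly. Finally, with $Y=y+S(y)+P(y)+H(y)$, we have $T(x,Y)=2H(y)<\infty$, so Proposition~\ref{prop:3c} is available.

Call a network \emph{good} if the following hold:
\begin{enumerate}
\item[(N1)] its height is at most $\lambda$;
\item[(N2)] its series and parallel nodes have degree at most $\lambda$;
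\item[(N3)] each polyhedral skeleton with at most $3n$ edges is $\lambda$-typical;
\item[(N4)] if it has at least $n/\lambda$ edges, then some node has degree greater than $n/\lambda^2$.
\end{enumerate}
The single edge has no nodes and is good.

\begin{lemma}\label{lem:goodnet}
The networks that are not good form a negligible family.
\end{lemma}

\begin{proof}
For (N1) use Lemma~\ref{lem:trees}(i). For (N2) use Lemma~\ref{lem:trees}(ii): the nodes in question are counted by the tails of a convergent geometric series and of an exponential series, and these tails are $O(e^{-c\lambda})$. For (N3) use Lemma~\ref{lem:trees}(ii) and Proposition~\ref{prop:3c}, summed over $m\leq3n$. For (N4) use Lemma~\ref{lem:trees}(iii) with $s=n/\lambda$ and $k=n/\lambda^2$.
\end{proof}

\subsection{Connected planar graphs}

Call a block \emph{good} if at least one of its oriented edges turns it into a good network. Call a connected planar graph with $n$ vertices, pointed at vertex $1$, \emph{good} if the following hold for the decomposition~\eqref{eq:blocks}:
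\begin{enumerate}
\item[(G1)] its height is at most $\lambda$;
\item[(G2)] its vertex nodes have degree at most $\lambda$;
\item[(G3)] its blocks are good;
\item[(G4)] some node has degree greater than $n/\lambda$;
\item[(G5)] no embedding has a face incident with more than $\lambda$ vertices.
\end{enumerate}

\begin{lemma}\label{lem:goodgraph}
The connected planar graphs with $n$ vertices that are not good form a negligible family.
\end{lemma}

\begin{proof}
Conditions (G1), (G2) and (G4) are handled by parts (i), (ii) and (iii) of Lemma~\ref{lem:trees}, as above. Condition (G5) is Lemma~\ref{lem:faces}. For (G3), the nodes corresponding to bad blocks have weight
$$
\sum_{\Gamma\text{ bad}}v(\Gamma)\,y^{e(\Gamma)}\frac{x^{v(\Gamma)-1}}{v(\Gamma)!}\leq\frac1x\sum_{\Gamma\text{ bad}}2e(\Gamma)\,y^{e(\Gamma)}\frac{x^{v(\Gamma)}}{v(\Gamma)!}.
$$
Every oriented edge of a bad block gives a bad network. By the correspondence behind~\eqref{eq:rooting}, the right-hand side is at most $x$ times the weight of the bad networks. Lemma~\ref{lem:goodnet} and Lemma~\ref{lem:trees}(ii) complete the proof.
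\end{proof}

\begin{proposition}\label{prop:det}
Every good graph $G$ satisfies $\lambda^{-2}n^{1/4}\leq\D(G)\leq3\lambda^4n^{1/4}$.
\end{proposition}

\begin{proof}
Using (G3), view each block of $G$ as a good network. Every polyhedral skeleton is a simple planar graph with at most $n$ vertices. It has at most $3n$ edges, and so is $\lambda$-typical by (N3).

For the lower bound, note that $n/\lambda\geq n/\lambda^2\geq\lambda$. By (G2), the node given by (G4) is a block, and it has more than $n/\lambda$ edges. By (N4) and (N2), this block has a polyhedral node whose skeleton $K$ has more than $n/\lambda^2$ edges. Lemma~\ref{lem:skeleton}(i) and~\eqref{eq:QM} give
$$
\D(G)\geq\D(K)\geq\tfrac14\D(Q(K))\geq\tfrac14\lambda^{-3/2}n^{1/4}\geq\lambda^{-2}n^{1/4}.
$$

For the upper bound, consider two vertices of a skeleton $K$. If $K$ is a cycle, they lie on a common face. If $K$ is 3-connected, they are linked by a path of $Q(K)$ that passes through at most $\frac12\lambda(3n)^{1/4}\leq\lambda n^{1/4}$ faces. In both cases, (G5) and Lemma~\ref{lem:skeleton}(ii) show that their distance in $G$ is at most $\lambda^2n^{1/4}$.

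A vertex of a block, other than the two poles of the block, is a non-pole vertex of the skeleton of some node. It is within distance $\lambda^2n^{1/4}$ of a pole of that node. This pole is either a pole of the block, or a non-pole vertex of the skeleton of a node closer to the root. By (N1), we reach a pole of the block in at most $\lambda$ such steps. The two poles of the block are adjacent, so any two of its vertices are within distance $2\lambda^3n^{1/4}+1$ in $G$. Finally, by (G1), every vertex of $G$ is reached from vertex $1$ through at most $\lambda/2$ blocks. Hence $\D(G)\leq\lambda(2\lambda^3n^{1/4}+1)\leq3\lambda^4n^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theo:main}, \ref{theo:main2} and~\ref{theo:quant}]
Take $y=1$ in the first model. In the second, take the value of $y$ that Theorem~\ref{theo:GN} associates with $\mu$. In either case all graphs of the model have the same weight, and their total weight is at least $cn^{-4}$. For $16\leq\lambda\leq n^{1/4}$, Lemma~\ref{lem:goodgraph} and Proposition~\ref{prop:det} give
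$$
P\big(\D(G_n)\notin[\lambda^{-2}n^{1/4},\,3\lambda^4n^{1/4}]\big)=O(n^6e^{-c\lambda}).
$$
For $\lambda>n^{1/4}$ the interval contains $[1,n]$, so the probability is zero. When $\lambda\geq A\log n$ with $A$ large, the factor $O(n^6)$ is absorbed by halving $c$. This proves Theorem~\ref{theo:quant}.

Now take $\lambda=n^{\e/5}$. For $n\geq n_0(\e)$ the interval lies inside $(n^{1/4-\e},n^{1/4+\e})$, and $e^{-c\lambda}\leq\exp(-n^{\e/6})$. This proves Theorems~\ref{theo:main} and~\ref{theo:main2}.
\end{proof}

\begin{remark}
Theorem~\ref{theo:GN} was used only for the convergence of $C''(\rho)$ and for a polynomial lower bound on the total weight of the model. The first of these fails in subcritical families such as series-parallel graphs, where the diameter is $n^{1/2+o(1)}$; see~\cite[Section~6]{CFGN}.
\end{remark}

\end{document}
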